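\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}

\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\EEA}{\mathrm{EEA}}
\newcommand{\wEEA}{\mathrm{wEEA}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\Ult}{\mathrm{Ult}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\crit}{\mathrm{crit}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\rest}{\mathbin{\upharpoonright}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{claim}[theo]{Claim}
\newtheorem{quest}{Question}
\newtheorem{axiom}{Axiom}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
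\newtheorem{remark}[theo]{Remark}

\begin{document}

\title[Closed inner models and the Extender Embedding Axiom]{Closed inner models, ultrapowers and the Extender Embedding Axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that it is consistent with Vop\v{e}nka's Principle that every inner model which is closed under $\omega_1$-sequences and has the same theory as $V$ over $H_{\omega_2}$ is an extender ultrapower of $V$. This is an analogue of the theorem that universal weasels are iterates of the core model, and it is obtained by forcing over an arbitrary model of $\GCH$ with a supercompact cardinal. In the same extension Woodin's Extender Embedding Axiom holds up to a small extender: if $j:V\to M$, $M$ is closed under $\omega_1$-sequences and $\mu=j(\crit(j))$ is a limit cardinal, then $V_\mu^M$ is the ultrapower of $V_\mu$ by an extender in $V_\mu$. The extender cannot be omitted. As an application we describe the $C^{(n)}$-supercompact cardinals of this model in terms of superstrong cardinals.
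\end{abstract}

\maketitle

\section{Introduction}

Most large cardinal axioms assert that there is an elementary embedding $j:V\to M$ whose target is close to $V$. Closeness can be measured by the sequences that $M$ contains, or by the rank initial segments of $V$ that it contains. To compare the two measures one has to know which inner models can be targets at all.

Core model theory gives an answer. Jensen proved that, below $0^{\P}$, every universal weasel is an iterate of the core model $K$ (see \cite[\S8]{Sch}). Steel proved that, below a Woodin cardinal, $K$ embeds elementarily into every universal weasel \cite{Ste}. Thus an inner model which is large enough, and which is built as $K$ is, must be an image of $K$. The structure of the embeddings of $K$ also lies behind the theorem of Fernandes and Schindler \cite{FS} that, in suitable extender models, the tall cardinals are the strong cardinals and their measurable limits. All these results depend on comparison of mice, which is not available at the level of a supercompact cardinal.

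The purpose of this paper is to show that a theorem of the same kind can be forced, in the presence of all the large cardinals between supercompactness and Vop\v{e}nka's Principle. Our starting point is a problem about that region. Recall that $C^{(n)}$ is the class of ordinals $\mu$ with $V_\mu\prec_{\Sigma_n}V$.

\begin{defi}[Bagaria \cite{Bag}]
A cardinal $\kappa$ is \emph{$C^{(n)}$-supercompact} if for every $\lambda>\kappa$ there is $j:V\to M$ with critical point $\kappa$ such that ${}^\lambda M\subseteq M$ and $\lambda<j(\kappa)\in C^{(n)}$. It is \emph{$C^{(n)}$-extendible} if for every $\lambda>\kappa$ there is $j:V_\lambda\to V_{\lambda'}$ with critical point $\kappa$ such that $\lambda<j(\kappa)\in C^{(n)}$.
\end{defi}

We write $\mathfrak S$, $\mathfrak S^{(n)}$ and $\mathfrak E^{(n)}$ for the classes of supercompact, $C^{(n)}$-supercompact and $C^{(n)}$-extendible cardinals. Hayut, Magidor and Poveda \cite{HMP} showed that the first $C^{(n)}$-supercompact cardinal can be the first strongly compact cardinal. In their model $j(\kappa)$ is very correct in $V$, while $V_{j(\kappa)}^M$ does not resemble $V_{j(\kappa)}$. The following axiom, due to Woodin, is meant to exclude this.

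\begin{axiom}[Extender Embedding Axiom, $\EEA$]
If $j:V\to M$ has critical point $\kappa$, $M$ is sufficiently closed and $j(\kappa)$ is a limit cardinal, then $\kappa$ is superstrong with target $j(\kappa)$.
\end{axiom}

In \cite{HMP} the closure is under $\omega$-sequences and the conclusion is $V_{j(\kappa)}\subseteq M$. In \cite{Pov} the closure is under $\kappa$-sequences, $j(\kappa)$ is a strong limit, and another embedding may witness superstrongness. The first question below is singled out in \cite[\S4]{HMP} as central to the subject. The second is the general problem behind it.

\begin{quest}\label{Q1}
Is $\EEA$ consistent with large cardinals?
\end{quest}

\begin{quest}\label{Q2}
Is there, in some universe with very large cardinals, a description of the closed inner models which look like $V$, and of the models $V^M_{j(\kappa)}$ for which $j(\kappa)$ is a limit cardinal?
\end{quest}

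Taken literally, both forms of $\EEA$ ask for too much. If a superstrong embedding with inaccessible target is followed by the ultrapower by a measure below the target, then $j(\kappa)$ does not change but $V_{j(\kappa)}\subseteq M$ is lost. A Menas-type argument disposes of the second form too (Proposition \ref{Sharp}). In both cases the failure is caused by an ultrapower by a member of $V_{j(\kappa)}$. The next axiom says that nothing else can go wrong. Here $j_E:V\to N_E$ denotes the ultrapower by an extender $E$, which may be long or trivial.

\begin{axiom}[$\EEA$ up to a small extender, $\wEEA$]
Suppose that $j:V\to M$ has critical point $\kappa$, that ${}^{\omega_1}M\subseteq M$ and that $\mu=j(\kappa)$ is a limit cardinal. Then there is an extender $E\in V_\mu$ such that $M\cap V_\mu=N_E\cap V_\mu$ and $j_E\rest V_\mu:V_\mu\to M\cap V_\mu$ is elementary.
\end{axiom}

Our main result answers Question \ref{Q2}, and it answers Question \ref{Q1} positively for the corrected axiom.

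\begin{theo}[Main Theorem]\label{Main}
Assume $\GCH$ and that there is a supercompact cardinal. There is a class generic extension satisfying $\ZFC+\GCH$ in which every supercompact cardinal other than the first remains supercompact, every $C^{(n)}$-extendible cardinal remains $C^{(n)}$-extendible, and the following hold.
\begin{enumerate}
\item An inner model closed under $\omega_1$-sequences satisfies the same formulas as $V$, with parameters in $H_{\omega_2}$, if and only if it is $N_E$ for some extender $E$.
\item $\wEEA$.
\end{enumerate}
\end{theo}

Vop\v{e}nka's Principle is equivalent to the existence of a $C^{(n)}$-extendible cardinal for each $n$ \cite{Bag}, so it is preserved. Clause (1) is far from automatic. It fails after adding a Cohen subset of $\omega_2$, as the extension by the even coordinates shows. The closure we need is $\omega_1$. This covers the hypothesis used in \cite{Pov} but not the countable closure used in \cite{HMP}.

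Theorem \ref{Main} comes from a single sentence, which we call \emph{Trace Condensation} ($\TC$, Definition \ref{DefTC}), and from two theorems about it. The first is a theorem of $\ZFC$, in which $V$ is not assumed to satisfy $\TC$.

\begin{theo}\label{Ultrapower}
Let $\delta$ be supercompact, and let $M$ be a transitive model of $\ZFC+\TC$ which is closed under ${<}\delta$-sequences.
\begin{enumerate}
\item If $M$ is a proper class, then $M=N_E$ for some extender $E$.
\item If $M$ is a set whose height is a strong limit cardinal $\mu>\delta$, then there is an extender $E\in V_\mu$ such that $M=N_E\cap V_\mu$ and $j_E\rest V_\mu:V_\mu\to M$ is elementary.
\end{enumerate}
\end{theo}

\begin{theo}\label{Forcing}
Assume $\GCH$. There is a class forcing which preserves $\ZFC$, cofinalities, $\GCH$, all supercompact cardinals and all $C^{(n)}$-extendible cardinals, and which forces $\TC$.
\end{theo}

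Several ingredients have a history. Recovering $j[\lambda]$ from the stationary sets that reflect at its supremum is Solovay's idea \cite{Sol}. It is applied to inner models in Woodin's work on $\mathrm{HOD}$ \cite{WDR}, and Goldberg \cite{Gol1,Gol2} uses stationary partitions to compare two given embeddings into the same model. Here no embedding is given, and the partition is used to construct one. The two alternatives in $\TC$ are modelled on the strong non-reflection of D\v{z}amonja and Shelah \cite{DS} and on Magidor's characterization of supercompactness \cite{Mag}. Condensation principles of a different kind were forced together with large cardinals by Friedman and Holy \cite{FH}. The use of countable closure to compute successor cardinals is taken from \cite[\S2]{HMP}.

Section \ref{Sec2} contains the proof of Theorem \ref{Ultrapower}, and Section \ref{Sec3} that of Theorem \ref{Forcing}. In Section \ref{Sec4} we deduce Theorem \ref{Main} and draw consequences for $C^{(n)}$-supercompact cardinals. Sections \ref{Sec5} and \ref{Sec6} summarize the resulting picture and list open questions.

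Classes are definable from parameters. An \emph{extender} is a system $E=\langle E_a:a\in[\tau]^{<\omega}\rangle$ of ultrafilters $E_a$ on $[\theta]^{|a|}$, for some $\theta$ and $\tau$, with the usual coherence properties and with well-founded ultrapower. If $\xi$ is a strong limit cardinal of cofinality at most $\omega_1$ and $E\in H_\xi$, then $j_E(\xi)=\xi$. For other standard facts see \cite{Kan} and \cite{Cum}.

\section{Closed inner models of Trace Condensation are ultrapowers}\label{Sec2}

We first describe the idea. Let $M$ be a closed inner model, and let $F\in M$ colour the ordinals below a regular cardinal $\lambda$ by members of $H_\lambda^M$. Even if every colour is stationary in $M$, only some of them need be stationary in $V$. When $M$ is a small ultrapower of $V$ and $F$ is the image of such a colouring of $V$, the colours that are stationary in $V$ form the range of the ultrapower map. Our principle makes these colours form a copy of $H_\lambda$ for every closed $M$. It does so by requiring the corresponding statement at points of small cofinality, where $M$ and $V$ agree.

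\subsection{Trace Condensation}

Let $\D$ be the class of uncountable strong limit cardinals of countable cofinality. Let $S^\alpha_\omega$ be the set of ordinals below $\alpha$ of cofinality $\omega$. If $F$ is a function on an ordinal, $\alpha\leq\dom(F)$ and $\cf(\alpha)>\omega$, the \emph{trace} of $F$ at $\alpha$ is
\[
\tr(F,\alpha)=\{x:\{\beta\in S^\alpha_\omega:F(\beta)=x\}\text{ is stationary in }\alpha\}.
\]
An ordinal is \emph{relevant} if its cofinality is the successor of a member of $\D$.

\begin{defi}\label{DefTC}
Let $\xi\in\D$, let $F$ be a function from an ordinal into $H_{\xi^+}$, and let $\alpha\leq\dom(F)$ be relevant. We say that $F$ is \emph{$\xi$-correct at $\alpha$} if one of the following holds:
\begin{enumerate}
\item[(T)] there is a club $c\subseteq\alpha$ such that $F\rest c$ is an injection into $\xi$;
\item[(C)] the set $X=\tr(F,\alpha)$ satisfies $X\prec H_{\xi^+}$, $(X,\in)\cong(H_{\cf(\alpha)},\in)$ and $F[\alpha]\subseteq\bigcup X$.
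\end{enumerate}
\emph{Trace Condensation} ($\TC$) asserts that for every $\xi\in\D$ there is a surjection $F:\xi^+\to H_{\xi^+}$ which is $\xi$-correct at every relevant $\alpha<\xi^+$.
\end{defi}

Correctness at $\alpha$ depends only on $F\rest\alpha$ and $H_{\xi^+}$. If $\TC$ holds, then it holds in $V_\kappa$ for each inaccessible $\kappa$.

\begin{lemma}\label{Pullback}
Let $\lambda$ be regular and uncountable. Let $h:\lambda\to\gamma$ be increasing, cofinal and continuous at ordinals of countable cofinality.
\begin{enumerate}
\item If $c\subseteq\gamma$ is a club, then $h^{-1}[c]$ is unbounded in $\lambda$.
\item If $F$ and $F'$ are functions on $\lambda$ and $\gamma$, and $k$ is an injective map such that $F'(h(\beta))=k(F(\beta))$ for all $\beta<\lambda$, then $\tr(F',\gamma)=k[\tr(F,\lambda)]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\beta\mapsto\sup h[\beta]$ is an increasing continuous bijection between the limit ordinals below $\lambda$ and a club in $\gamma$. It preserves cofinalities and agrees with $h$ on $S^\lambda_\omega$. Hence a set $S\subseteq S^\gamma_\omega$ is stationary in $\gamma$ if and only if $h^{-1}[S]\cap S^\lambda_\omega$ is stationary in $\lambda$. Both clauses follow.
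\end{proof}

\subsection{The proof of Theorem \ref{Ultrapower}}

Fix $\delta$ and $M$ as in the theorem. In the next two lemmas $\xi\in\D\cap M$ is above $\delta$, and $\lambda=\xi^+$.

\begin{lemma}\label{Embedding}
We have $(\xi^+)^M=\lambda$. There is an elementary embedding $\pi:H_\lambda\to H^M_\lambda$ such that every member of $H^M_\lambda$ belongs to $\pi(x)$ for some $x\in H_\lambda$.
\end{lemma}

\begin{proof}
By closure, $\xi\in\D^M$. Let $F\in M$ witness $\TC$ at $\xi$ in $M$. The range of $F$ includes ${}^\omega\xi$, which has size greater than $\xi$ in $V$. Hence $(\xi^+)^M=\lambda$. Put $H=H_\lambda^M$, and let $X=\tr(F,\lambda)$ \emph{as computed in $V$}.

Let $i:V\to N$ have critical point $\delta$, with $i(\delta)>\lambda$ and ${}^\lambda N\subseteq N$. In $N$, the model $M^*=i(M)$ is closed under ${<}i(\delta)$-sequences. It is therefore closed under $\lambda$-sequences in $V$. It follows that $\xi\in\D^{M^*}$, that $(\xi^+)^{M^*}=\lambda$ and that $H^{M^*}_\lambda=H_\lambda$.

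Let $\gamma=\sup i[\lambda]$. Then $\gamma<i(\lambda)$, and $\gamma$ has cofinality $\lambda$ in $M^*$, so it is relevant there. Every club in $\gamma$ contains a club of order type $\lambda$, and the latter belongs to $M^*$. Thus $M^*$ computes $\tr(i(F),\gamma)$ correctly. By elementarity, $i(F)$ is $i(\xi)$-correct at $\gamma$ in $M^*$.

Suppose that (T) holds, with club $c$. Then $F$ maps $i^{-1}[c]$ injectively into $\xi$. This is impossible, because $i^{-1}[c]$ has size $\xi^+$ by Lemma \ref{Pullback}(1). So (C) holds. By Lemma \ref{Pullback}(2) we have $\tr(i(F),\gamma)=i[X]$. Therefore
\[
i[X]\prec i(H),\qquad i[X]\cong H_\lambda,\qquad i(F)[\gamma]\subseteq\bigcup i[X].
\]
Since $i\rest H:H\to i(H)$ is elementary, we get $X\prec H$ and $X\cong H_\lambda$. Let $\pi:H_\lambda\to X$ be the isomorphism. If $y\in H$, then $y=F(\beta)$ for some $\beta<\lambda$. So $i(y)=i(F)(i(\beta))\in i(x)$ for some $x\in X$, and $y\in x$.
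\end{proof}

\begin{lemma}\label{Extender}
There is an extender $E_\xi\in H_\xi$ such that $j_{E_\xi}(H_\lambda)=H^M_\lambda$ and $j_{E_\xi}\rest H_\lambda=\pi$.
\end{lemma}

\begin{proof}
The cardinal $\xi$ is the largest cardinal of both $H_\lambda$ and $H_\lambda^M$, so $\pi(\xi)=\xi$.

\begin{claim}
There is an infinite cardinal $\theta<\xi$ such that every member of $H_\lambda^M$ belongs to $\pi(b)$ for some $b\in H_\lambda$ with $|b|\leq\theta$.
\end{claim}

\begin{proof}[Proof of claim]
Let $\langle\xi_n:n<\omega\rangle$ be an increasing sequence of infinite cardinals cofinal in $\xi$. Suppose that for each $n$ there is a counterexample $y_n$ for $\theta=\xi_n$. By closure $\vec y=\langle y_n:n<\omega\rangle\in H_\lambda^M$, so $\vec y\in\pi(a)$ for some $a\in H_\lambda$. We may assume that $a$ consists of $\omega$-sequences. Write $a=\bigcup_n a_n$ with $|a_n|\leq\xi_n$. Then $\pi(a)=\bigcup_n\pi(a_n)$, so $\vec y\in\pi(a_n)$ for some $n$. But then $y_n\in\pi(\{s(n):s\in a_n\})$, contrary to the choice of $y_n$.
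\end{proof}

By the claim, every member of $H^M_\lambda$ has the form $\pi(f)(\beta)$ with $f:\theta\to H_\lambda$ and $\beta<\pi(\theta)$. For $a\in[\pi(\theta)]^{<\omega}$ put
\[
E_a=\{A\subseteq[\theta]^{|a|}:a\in\pi(A)\},
\]
and let $E=\langle E_a:a\in[\pi(\theta)]^{<\omega}\rangle$. Since $\pi(\theta)<\xi$ and $\xi$ is a strong limit, $E\in H_\xi$.

Every function $f:[\theta]^{|a|}\to H_\lambda$ belongs to $H_\lambda$. So $[a,f]\mapsto\pi(f)(a)$ is an isomorphism from the image of $H_\lambda$ in $\Ult(V,E)$ onto $H^M_\lambda$, and it sends the class of the constant function with value $x$ to $\pi(x)$. It remains to see that $\Ult(V,E)$ is well-founded. A descending sequence of its ordinals would be represented by countably many functions, with at most $\theta$ ordinal values in all. Collapsing this set of values to an ordinal below $\theta^+$ would give a descending sequence in the image of $H_\lambda$, which is impossible. We let $E_\xi=E$.
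\end{proof}

The extenders $E_\xi$ may depend on $\xi$. The rest of the proof shows that one of them works for the whole model. Write $M_\xi=M\cap V_\xi$.

\begin{proof}[Proof of Theorem \ref{Ultrapower}]
(1) For each extender $E$ with $N_E\neq M$, let $d(E)$ be the least $\beta$ such that $N_E\cap V_\beta\neq M_\beta$. Choose $\xi\in\D$ above $\delta$ such that $V_\xi=H_\xi$ and $d(E)<\xi$ whenever $E\in V_\xi$ and $d(E)$ is defined. By Lemma \ref{Extender},
\[
N_{E_\xi}\cap V_\xi=j_{E_\xi}(V_\xi)=\pi(V_\xi)=M_\xi.
\]
So $d(E_\xi)$ is undefined, that is, $N_{E_\xi}=M$.

(2) By closure, $\cf(\mu)\geq\delta$. The strong limit cardinals form a club in $\mu$. By the reflection theorem in $M$, the ordinals $\xi$ with $M_\xi\prec M$ also contain a club. Hence
\[
S_0=\{\xi\in\D\cap(\delta,\mu):M_\xi\prec M\}
\]
is stationary in $\mu$. For $\xi\in S_0$ we have $j_{E_\xi}(H_\xi)=H_\xi^M=M_\xi$. So $H_\xi\models\ZFC$, and therefore $H_\xi=V_\xi$ and $N_{E_\xi}\cap V_\xi=M_\xi$.

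A regressive function on a stationary subset of $\mu$ is bounded on a stationary subset, whether or not $\mu$ is regular. So there are $\eta<\mu$ and a stationary $S_1\subseteq S_0\setminus(\eta+1)$ such that $E_\xi\in V_\eta$ for all $\xi\in S_1$.

Let $\xi\in S_1$. For extenders $E\in V_\eta$, the class $N_E\cap V_\xi$ is uniformly definable over $V_\xi$ from $E$. By Replacement in $V_\xi$ there is $b(\xi)<\xi$ such that, for all extenders $E,E'\in V_\eta$,
\begin{equation}\label{Agree}
N_E\cap V_{b(\xi)}=N_{E'}\cap V_{b(\xi)}\quad\Longrightarrow\quad N_E\cap V_\xi=N_{E'}\cap V_\xi.
\end{equation}
Pressing down once more, find a stationary $S_2\subseteq S_1$ on which $b$ is bounded. Choose $\xi_0\in S_2$ above the bound, and put $E=E_{\xi_0}$.

If $\xi\in S_2\setminus\xi_0$, then $N_E\cap V_{\xi_0}=M_{\xi_0}=N_{E_\xi}\cap V_{\xi_0}$. By \eqref{Agree}, $N_E\cap V_\xi=M_\xi$. It follows that $N_E\cap V_\mu=M$. For these $\xi$ we also have $j_E(\xi)=\xi$, so $j_E$ maps $V_\xi$ elementarily into $M_\xi\prec M$. Hence the corresponding $V_\xi$ form an elementary chain with union $V_\mu$, and $j_E\rest V_\mu:V_\mu\to M$ is elementary.
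\end{proof}

\section{Trace Condensation is compatible with large cardinals}\label{Sec3}

In this section we assume $\GCH$ and prove Theorem \ref{Forcing}. The witnesses to $\TC$ are added by initial segments. Alternative (T) makes the forcing strategically closed, and alternative (C) provides master conditions.

\subsection{The forcing}

\begin{defi}
For $\xi\in\D$, let $\QQ_\xi$ be the set of functions $p:\gamma\to H_{\xi^+}$, with $\gamma<\xi^+$, which are $\xi$-correct at every relevant $\alpha\leq\gamma$. The order is reverse inclusion.
\end{defi}

\begin{lemma}\label{OneStep}
The poset $\QQ_\xi$ has size $\xi^+$ and is $(\xi+1)$-strategically closed. The union $F$ of a generic filter witnesses $\TC$ at $\xi$, and $\tr(F,\xi^+)=H_{\xi^+}$ in the extension.
\end{lemma}

\begin{proof}
We have $\QQ_\xi\subseteq H_{\xi^+}$. Let $p$ be a condition with domain $\gamma$. Then $p\cup\{(\gamma,x)\}$ is a condition for every $x\in H_{\xi^+}$. If $\gamma<\gamma'<\xi^+$ and $u:[\gamma,\gamma')\to\xi$ is injective, then $p\cup u$ is a condition, by (T). So the generic function is a surjection from $\xi^+$ onto the $H_{\xi^+}$ of the ground model.

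Here is a strategy for the player who moves at even stages. At an even stage $0<\nu\leq\xi$, let $r_\nu$ be the union of the previous moves and let $\gamma_\nu$ be its domain. She plays $r_\nu\cup\{(\gamma_\nu,\nu)\}$ if $\nu<\xi$, and $r_\xi$ if $\nu=\xi$. If $\nu$ is a limit, the earlier $\gamma_{\nu'}$ form a club in $\gamma_\nu$ which witnesses (T), so $r_\nu$ is a condition. Thus $\QQ_\xi$ does not change $H_{\xi^+}$, and $F$ witnesses $\TC$ at $\xi$.

Finally, let $x\in H_{\xi^+}$ and let $p_0$ force that $\dot C$ is a club in $\xi^+$. Choose a descending sequence $\langle p_n:n<\omega\rangle$ such that $p_{n+1}$ forces that $\dot C$ meets $[\dom(p_n),\dom(p_{n+1}))$. The union $p$ has a domain $\gamma$ of cofinality $\omega$, so it is a condition. Then $p\cup\{(\gamma,x)\}$ forces that $\gamma\in\dot C$ and $F(\gamma)=x$.
\end{proof}

Let $\PP$ be the Easton support class iteration which forces with $\QQ_\xi$, as computed in the extension by $\PP_\xi$, at each $\xi\in\D$. A condition in $\PP_\beta$ is a function $p$ such that $\dom(p)\subseteq\D\cap\beta$, the set $\dom(p)\cap\tau$ is bounded in $\tau$ for each inaccessible $\tau$, and each $p(\xi)\in H_{\xi^{++}}$ is a $\PP_\xi$-name for a member of $\QQ_\xi$. The poset $\PP_\beta$ is computed correctly in $V_\Theta$ whenever $\beta<\Theta\in C^{(1)}$.

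\begin{lemma}\label{Iteration}
For every regular $\rho$, the poset $\PP_\rho$ has a dense subset of size at most $\rho$, and the rest of the iteration is forced to be $(\rho+1)$-strategically closed. The iteration preserves $\ZFC$, cofinalities and $\GCH$, and it forces $\TC$.
\end{lemma}

\begin{proof}
This is the usual analysis of a reverse Easton iteration, by induction on its length. For a limit cardinal $\zeta$ we have $|\PP_\zeta|\leq\zeta^+$, and $|\PP_\zeta|\leq\zeta$ if $\zeta$ is inaccessible. For $\xi\in\D$, the poset $\PP_\xi$ inductively forces $|\QQ_\xi|=\xi^+$, so $\PP_{\xi+1}$ has a dense subset of size $\xi^+$. This gives the bound for $\PP_\rho$. The remaining stages lie above $\rho$, so the tail is $(\rho+1)$-strategically closed \cite[\S7]{Cum}, and $\ZFC$ is preserved.

Every new $\rho$-sequence of ordinals is thus added by a poset of size at most $\rho$. So no regular cardinal above $\rho$ acquires cofinality $\rho$, and $\nu^\rho\leq\nu^+$ remains true for all cardinals $\nu\geq\rho$. Preservation of cofinalities and of $\GCH$ follows. In particular $\D$ does not change. The stages after $\xi$ add no subsets of $\xi^+$, so the conclusions of Lemma \ref{OneStep} persist.
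\end{proof}

\subsection{Master conditions}

The posets $\QQ_\xi$ are not directed closed, so the following lemma needs an argument at each coordinate. This includes the coordinates outside the range of the embedding, and it is for their sake that relevance refers only to cardinals of countable cofinality.

\begin{lemma}\label{Master}
Let $\bar\Theta,\Theta\in C^{(1)}$, and let $e:V_{\bar\Theta}\to V_\Theta$ be elementary with critical point $\kappa$ and $e(\kappa)>\bar\Theta$. Let $\theta\in(\kappa,\bar\Theta)$ be regular. Then there is $q\in\PP_{e(\theta)}$, with domain contained in $[e(\kappa),e(\theta))$, such that $p\cup q\leq e(p)$ for all $p\in\PP_\theta$.
\end{lemma}

\begin{proof}
For $p\in\PP_\theta$ we have $p\rest\kappa\in V_\kappa$, so $e(p)\rest e(\kappa)=p\rest\kappa$. Let
\[
A=\bigcup_{p\in\PP_\theta}\dom(e(p))\setminus e(\kappa).
\]
Since $|\PP_\theta|<e(\kappa)$, the set $A$ is bounded below every inaccessible cardinal. It will be the domain of $q$.

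Let $\eta\in A$, and let $G_\eta$ be $\PP_\eta$-generic. For $p\in G_\theta$, let $r^p$ be the value of $e(p)(\eta)$ under $G_\eta$, or $\emptyset$ if $\eta\notin\dom(e(p))$. Put $r=\bigcup_{p\in G_\theta}r^p$. We let $q(\eta)$ name $r$ if $r\in\QQ_\eta$, and $\emptyset$ otherwise.

We show by induction on $\eta\leq e(\theta)$ that $(p\cup q)\rest\eta\leq e(p)\rest\eta$ for all $p\in\PP_\theta$. Only the step from $\eta\in A$ to $\eta+1$ is not immediate. For that step it suffices to prove that $r\in\QQ_\eta$ whenever $q\rest\eta\in G_\eta$.

Fix such a $G_\eta$ and work in $V[G_\eta]$. By the induction hypothesis, $e(p)\rest\eta\in G_\eta$ for every $p\in G_\theta$. So if $p'\leq p$ are in $G_\theta$, then $r^{p'}\supseteq r^p$. The conditions $r^p$ therefore form a chain of size less than $\eta$. Its union $r$ is a function on an ordinal $\gamma<\eta^+$, and it is $\eta$-correct at all relevant $\alpha<\gamma$. We may assume that the chain has no largest member, and we have to consider $\alpha=\gamma$. Let $\zeta\leq\theta$ be least with $e(\zeta)\geq\eta$. Note that $\zeta>\kappa$.

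\smallskip
\emph{Case 1: $e(\zeta)=\eta$.} Then $\zeta\in\D\cap\theta$. Since $e[G_\zeta]\subseteq G_\eta$, the embedding $e$ lifts to $e^+:V_{\bar\Theta}[G_\zeta]\to V_\Theta[G_\eta]$. The models $V[G_\zeta]$ and $V[G_\eta]$ have the same $H_{\zeta^+}$, and $e^+$ maps it elementarily into $H_{\eta^+}$. Let $F$ be the function added at stage $\zeta$. Then
\[
r=\bigcup_{\beta<\zeta^+}e^+(F\rest\beta),\qquad\gamma=\sup e[\zeta^+],\qquad r(e(\beta))=e^+(F(\beta))\quad(\beta<\zeta^+).
\]
In particular $\cf(\gamma)=\zeta^+$. We have $\tr(F,\zeta^+)=H_{\zeta^+}$ by Lemmas \ref{OneStep} and \ref{Iteration}. So Lemma \ref{Pullback} gives $\tr(r,\gamma)=e^+[H_{\zeta^+}]$. This is an elementary substructure of $H_{\eta^+}$ isomorphic to $H_{\cf(\gamma)}$. Moreover $r[e(\beta)]=e^+(F[\beta])$ belongs to it for each $\beta<\zeta^+$. Thus (C) holds at $\gamma$.

\smallskip
\emph{Case 2: $e(\zeta)>\eta$.} Then $\zeta$ is a limit ordinal and $\sup e[\zeta]\leq\eta<e(\zeta)$, so $\cf(\zeta)\geq\kappa$. For each $\nu<\zeta$, the name $e(p)(\eta)$ depends only on $p\rest[\nu,\zeta)$. As $\eta\in A$, some condition has domain unbounded in $\zeta$. Hence $\zeta$ is a singular limit of members of $\D$. We will show that $\cf(\gamma)=\zeta^+$. Since $\zeta\notin\D$, this means that $\gamma$ is not relevant, and so $r\in\QQ_\eta$.

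We have $r=\bigcup_{p\in G_\zeta}r^p$, so $\cf(\gamma)\leq|\PP_\zeta|\leq\zeta^+$. Suppose that $\cf(\gamma)\leq\nu$ for some regular $\nu<\zeta$. Then $r=\bigcup_{b\in B}r^b$ for some $B\subseteq G_\zeta$ of size at most $\nu$, and $B\in V[G_\nu]$ by Lemma \ref{Iteration}.

The quotient $\PP_\zeta/G_\nu$ is $(\nu+1)$-strategically closed. So densely many of its conditions extend or are incompatible with each $b\rest[\nu,\zeta)$, for $b\in B$. Hence there is $p\in G_\zeta$ such that $p\rest[\nu,\zeta)$ extends all of these in the quotient. This means that for each $b\in B$ there is $u\in G_\nu$ with
\[
u\cup p\rest[\nu,\zeta)\ \leq\ u\cup b\rest[\nu,\zeta).
\]
Both conditions lie in $G_\zeta$, and so $r^p\supseteq r^b$. Thus $r=r^p$, although the chain has no largest member. This contradiction shows that $\cf(\gamma)\geq\zeta$. As $\zeta$ is singular, $\cf(\gamma)=\zeta^+$.
\end{proof}

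\subsection{The proof of Theorem \ref{Forcing}}

Let $G$ be $\PP$-generic. In view of Lemma \ref{Iteration}, the theorem follows from the next two propositions.

\begin{prop}
If $\kappa$ is supercompact, then it is supercompact in $V[G]$.
\end{prop}

\begin{proof}
Let $\theta>\kappa$ be regular, and let $\bar\Theta\in C^{(1)}$ be above $\theta$. Let $j:V\to M$ have critical point $\kappa$, with $j(\kappa)>\bar\Theta$ and ${}^{\bar\Theta}M\subseteq M$. Then $j\rest V_{\bar\Theta}\in M$. Applying Lemma \ref{Master} in $M$ to this map gives a condition $q\in j(\PP_\theta)$.

Factor $j(\PP_\theta)$ as $\PP_\theta*\dot{\mathbb R}$. All stages of $\mathbb R$ lie above $\theta^+$, and $M[G_\theta]$ is closed under $\theta^+$-sequences in $V[G_\theta]$. So $\mathbb R$ is $(\theta^++1)$-strategically closed in $V[G_\theta]$. Let $K\subseteq\mathbb R$ be generic over $V[G_\theta]$ with $q\in K$. Then $j$ lifts to $j^+:V[G_\theta]\to M[G_\theta*K]$. Put
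\[
U=\{Y\in\mathcal P(\mathcal P_\kappa(\theta))^{V[G_\theta]}:j[\theta]\in j^+(Y)\}.
\]
This is a subset of a set of size $\theta^+$ in $V[G_\theta]$, so $U\in V[G_\theta]$. It is a normal fine measure there. It remains one in $V[G]$, since the rest of $\PP$ adds no new $\theta$-sequences.
\end{proof}

\begin{prop}
If $n\geq1$ and $\kappa$ is $C^{(n)}$-extendible, then it is $C^{(n)}$-extendible in $V[G]$.
\end{prop}

\begin{proof}
We first check that an inaccessible $\mu\in C^{(n)}$ stays in $C^{(n)}$; compare \cite{BP}. This is clear for $n=1$, so let $n\geq2$. Note that $V[G]_\mu=V_\mu[G_\mu]$, and that $\PP_\mu$ is the iteration $\PP$ as defined in $V_\mu$.

For $k\geq2$ and a $\Pi_k$ formula $\varphi$, the relation $p\Vdash_\PP\varphi(\dot x)$ is $\Pi_k$, by a definition that works in every model of $\ZFC+\GCH$. Indeed, for $k=2$ it says that $p\Vdash_{\PP_{\beta^+}}$ ``$V_\beta\models\varphi(\dot x)$'' for all $\beta\in C^{(1)}$ above the ranks of $p$ and $\dot x$. For the induction step, $p$ forces $\forall y\,\neg\psi(\dot x,y)$ if and only if there are no $p'\leq p$ and $\dot y$ with $p'\Vdash\psi(\dot x,\dot y)$. It follows that $\Pi_n$ statements pass from $V_\mu[G_\mu]$ to $V[G]$. By choosing witnesses, so do $\Sigma_n$ statements.

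Now let $\beta>\kappa$ and $p\in\PP$. Choose a regular $\theta>\beth_\beta$ with $p\in\PP_\theta$, and $\bar\Theta\in C^{(1)}$ above $\theta$. Choose $e:V_{\bar\Theta}\to V_\Theta$ with critical point $\kappa$ and $\bar\Theta<e(\kappa)\in C^{(n)}$. Let $q$ be given by Lemma \ref{Master}. The condition $p\cup q$ extends $p$ and forces that $e$ lifts to $V_{\bar\Theta}[G_\theta]\to V_\Theta[G_{e(\theta)}]$. The lifted map restricts to an elementary embedding $V[G]_\beta\to V[G]_{e(\beta)}$, and $e(\kappa)\in C^{(n)}$ in $V[G]$. By density, $V[G]$ has such an embedding for every $\beta$.
\end{proof}

\section{The Extender Embedding Axiom holds up to a small extender}\label{Sec4}

Suppose that $\TC$ holds and $\delta$ is supercompact. Theorem \ref{Ultrapower}(2), applied to $j(V_\kappa)$, already gives the conclusion of $\wEEA$ whenever $\kappa\geq\delta$, the target model is closed under ${<}\delta$-sequences and $j(\kappa)$ is a strong limit cardinal. To remove the dependence on $\delta$ we make $\delta$ countable.

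\subsection{The proof of Theorem \ref{Main}}

Start with a model of $\GCH$ with a supercompact cardinal, and let $W$ be the extension given by Theorem \ref{Forcing}. Let $\delta$ be the first supercompact cardinal of $W$. Let $g\subseteq\Col(\omega,\delta)$ be $W$-generic. In this subsection $V$ denotes $W[g]$. Then $V\models\GCH$, $\omega_1=(\delta^+)^W$ and $\omega_2=(\delta^{++})^W$. The supercompact and $C^{(n)}$-extendible cardinals above $\delta$ are preserved, because the forcing is small relative to them. These include all the cardinals mentioned in Theorem \ref{Main}.

We use Hamkins' approximation and cover properties \cite{Ham}, which hold at $\delta^+$ for every forcing of size $\delta$. For the pair $W\subseteq W[g]$ they say the following.
\begin{itemize}
\item Every countable set of ordinals in $W[g]$ is contained in a member of $W$ which is countable in $W[g]$.
\item A set $A\subseteq W$ in $W[g]$ belongs to $W$, provided that $A\cap a\in W$ for all $a\in W$ which are countable in $W[g]$.
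\end{itemize}

\begin{prop}\label{Collapse}
Let $\bar M$ be a transitive model of $\ZFC$, closed under $\omega_1$-sequences, whose height $\mu$ is a limit cardinal or $\Ord$. Suppose that $\bar M=M[g]$, where $M$ is a transitive model of $\ZFC+\TC$ in which $\delta$ is the first supercompact cardinal, and $\mathcal P(\delta)^M=\mathcal P(\delta)^W$. Then there is an extender $E\in V_\mu$ such that $\bar M=N_E\cap V_\mu$ and $j_E\rest V_\mu:V_\mu\to\bar M$ is elementary.
\end{prop}

\begin{proof}
The filter $g$ is $M$-generic, and $\bar M$ and $V$ agree on countability. So the two properties above hold for $M\subseteq\bar M$ as well. The argument for the following claim is that of \cite{Ham}.

\begin{claim}
A set of ordinals in $\bar M$ belongs to $M$ if and only if it belongs to $W$.
\end{claim}

\begin{proof}[Proof of claim]
Each $\gamma<\omega_1$ is coded by a subset of $\delta$ in $W$, so $M$ and $W$ have the same subsets of $\gamma$. By approximation they have the same subsets of $\omega_1$. Coding again, they have the same subsets of each $\gamma<\omega_2$.

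Let $a\subseteq\mu$ be countable. Using the cover properties, build an increasing $\omega_1$-chain of countable subsets of $\mu$ which starts with $a$, lies cofinally often in $W$, and lies cofinally often in $M$. Its union $b$ belongs to $\bar M$. By approximation, $b\in W\cap M$. The order type of $b$ is less than $\omega_2$, so $a\in W$ if and only if $a\in M$. Thus $W$ and $M$ have the same countable subsets of $\mu$. One more use of approximation proves the claim.
\end{proof}

It follows that $M\subseteq W$ and that, in $W$, the model $M$ is closed under ${<}\delta$-sequences. Also $M\cap W_\beta\in W$ for all $\beta<\mu$. If $M$ is a set, then $M\in W$ by approximation, as $\cf(\mu)>\omega$. If $M$ is a proper class, then a single condition in $g$ decides $M\cap W_\beta$ for unboundedly many $\beta$, so $M$ is a class of $W$.

Apply Theorem \ref{Ultrapower} in $W$. We obtain an ultrapower $k:W\to N$ by an extender in $W_\mu$, such that $N\cap W_\mu=M$ and $k\rest W_\mu:W_\mu\to M$ is elementary. A cardinal which is ${<}\delta$-supercompact and lies below $\delta$ is supercompact. So $\delta$ is the first supercompact cardinal of $W_\mu$, and hence $k(\delta)=\delta$.

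Suppose that $k$ moves an ordinal below $\delta$. The supremum $\nu$ of its critical sequence is then below $\delta$. Since $W_\delta\subseteq M$, the map $k$ embeds $W_{\nu+2}$ nontrivially into itself, contrary to Kunen's theorem. So $k$ fixes $\delta$ and all smaller ordinals. It therefore lifts to $W[g]\to N[g]$, and the lift maps $V_\mu=W_\mu[g]$ elementarily into $N[g]\cap V_\mu=M[g]$. The lift is generated by the same ordinals as $k$, using functions with the same domains. It is thus the ultrapower of $V$ by an extender in $V_\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
(1) Every $j_E$ fixes $H_{\omega_2}$ pointwise, which gives one direction. For the other, put $z=\mathcal P(\delta)^W$, and note that $\delta,g,z\in H_{\omega_2}$. By the uniform definability of ground models (see \cite{FHR}), there is a formula in these parameters which says: the universe is $M[g]$ for some ground $M$ such that $\mathcal P(\delta)^M=z$, $M\models\TC$, and $\delta$ is the first supercompact cardinal of $M$. This formula holds in $V$. By Proposition \ref{Collapse}, every inner model which satisfies it and is closed under $\omega_1$-sequences has the form $N_E$.

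(2) Let $j$, $\kappa$ and $\mu$ be as in $\wEEA$. Then $\kappa>\omega_2$ is inaccessible and $V_\kappa=W_\kappa[g]$. Moreover $W_\kappa$ satisfies $\TC$ and has $\delta$ as its first supercompact cardinal. Since $j$ fixes $\delta$, $g$ and $z$, Proposition \ref{Collapse} applies to $j(V_\kappa)=j(W_\kappa)[g]$.
\end{proof}

\subsection{The extender cannot be omitted}

From now on $V$ is again an arbitrary model of $\ZFC$. An \emph{end extension of $\kappa$} is a structure $(B,\in,X^*)_{X\subseteq V_\kappa}$, with $B$ transitive, which is a proper elementary extension of $(V_\kappa,\in,X)_{X\subseteq V_\kappa}$. We recall a standard construction.

\begin{lemma}\label{End}
Let $\kappa$ be inaccessible and $\omega\leq\nu\leq\kappa$. Suppose that $\kappa$ has an end extension whose universe $B$ is closed under $\nu$-sequences. Then there is $j:V\to M$ with critical point $\kappa$ such that $j(V_\kappa)=B$ and ${}^\nu M\subseteq M$.
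\end{lemma}

\begin{proof}
For $a\in B$, the set $U_a=\{X\subseteq V_\kappa:a\in X^*\}$ is a $\kappa$-complete ultrafilter. Let $M$ be the direct limit of the corresponding ultrapowers, along the maps induced by the functions $f:V_\kappa\to V_\kappa$ with $f^*(b)=a$. The map $[a,f]\mapsto f^*(a)$ identifies $j(V_\kappa)$ with $B$. Any $\nu$ members of $B$ are the terms of a single member of $B$, so the system is $\nu^+$-directed. Each $\Ult(V,U_a)$ is well-founded and closed under $\nu$-sequences, and the factor maps fix the ordinals below $\kappa$. Hence $M$ is well-founded and closed under $\nu$-sequences.
\end{proof}

In particular, if $\cf(\mu)>\omega$, then $\kappa$ is superstrong with target $\mu$ if and only if it has an end extension with universe $V_\mu$. The following observation is in the style of Menas \cite{Men}.

\begin{prop}\label{Sharp}
If there is a $1$-extendible cardinal, then there is $j:V\to M$ whose critical point $\kappa$ is not superstrong, although ${}^\kappa M\subseteq M$ and $j(\kappa)$ is inaccessible.
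\end{prop}

\begin{proof}
For inaccessible $\mu$, let $A_\mu$ be the set of cardinals which are superstrong with target $\mu$. It is uniformly definable in $V_{\mu+1}$. Call $\kappa$ \emph{good} if $A_\kappa$ belongs to a normal measure on $\kappa$ and $A_\kappa\subseteq A_\mu$ for some inaccessible $\mu>\kappa$. If $e:V_{\gamma+1}\to V_{\mu+1}$ has critical point $\gamma$, then $\gamma\in A_\mu=e(A_\gamma)$, so $\gamma$ is good.

Let $\kappa$ be the first good cardinal, with witnesses $U$ and $\mu$. If $k:V\to N$ witnessed that $\kappa$ is superstrong, then $U$ and $k(\kappa)$ would witness in $N$ that $\kappa$ is good. This is impossible, as $k(\kappa)$ is the first good cardinal of $N$. On the other hand, the ultrapower by $U$ fixes $\mu$ and satisfies that $\kappa$ is superstrong with target $\mu$. Apply Lemma \ref{End} with $B=\Ult(V,U)\cap V_\mu$.
\end{proof}

\subsection{Some consequences of Theorem \ref{Main}}

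The results below apply the conclusion of $\wEEA$ only to supercompactness embeddings whose target is in $C^{(1)}$. By the remark opening this section, they therefore also follow from $\TC$. So they hold in the cofinality-preserving extension of Theorem \ref{Forcing} too.

\begin{theo}\label{Char}
Assume $\wEEA$ or $\TC$. Let $n\geq1$ and let $\kappa$ be supercompact. The following are equivalent.
\begin{enumerate}
\item $\kappa$ is $C^{(n)}$-supercompact.
\item For every $\lambda$ there are $\mu\in C^{(n)}$ with $\cf(\mu)>\lambda$ and an extender $E\in V_\mu$ such that $N_E\cap V_\mu$ is closed under $\kappa$-sequences and, in $N_E$, $\kappa$ is superstrong with target $\mu$.
\end{enumerate}
If they hold, then some cardinal $\gamma\leq\kappa$ is superstrong with arbitrarily large targets in $C^{(n)}$.
\end{theo}

\begin{proof}
The implication from (2) to (1) holds in $\ZFC$, by the composition argument that is also behind the results reported in \cite[\S2.1]{Pov}. Given $\lambda>\kappa$, choose $\mu$ as in (2) with $\cf(\mu)>\lambda^{<\kappa}$. By Lemma \ref{End} there is $j:V\to M$ with critical point $\kappa$, $j(\kappa)=\mu$ and ${}^\kappa M\subseteq M$. Let $i$ be the ultrapower by a normal fine measure on $\mathcal P_\kappa(\lambda)$. Then $i(\mu)=\mu$ and $i(M)$ is closed under $\lambda$-sequences, so $i\circ j$ is as required.

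Assume (1), and let $\lambda\geq2^\kappa$ be a cardinal. Take $j:V\to M$ with critical point $\kappa$ such that $M$ is closed under $\lambda^+$-sequences and $\lambda^+<\mu_0=j(\kappa)\in C^{(n)}$. Then $\cf(\mu_0)>\lambda^+$. There is an extender $E\in V_{\mu_0}$ such that $B=M\cap V_{\mu_0}$ equals $N_E\cap V_{\mu_0}$ and $j_E$ maps $V_{\mu_0}$ elementarily into $B$. In particular $V_{\mu_0}\models\ZFC$.

The structure $(B,\in,j(X))_{X\subseteq V_\kappa}$ is an end extension of $\kappa$. It belongs to $M$, where $\mu_0$ is inaccessible. As in Tsaprounis' chain arguments \cite{Tsa}, there is a club of $\mu\in(\lambda,\mu_0)$ such that $E\in V_\mu\prec V_{\mu_0}$ and the restriction of this structure to $B\cap V_\mu$ is an elementary substructure. Each such $\mu$ is in $C^{(n)}$, and each such restriction belongs to $B\subseteq N_E$. A point of this club of cofinality $\lambda^+$ witnesses (2).

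A point $\mu$ of cofinality $\omega_1$ is fixed by $j_E$. So $N_E$ satisfies that some cardinal at most $j_E(\kappa)$ is superstrong with target $j_E(\mu)$. Hence some $\gamma\leq\kappa$ is superstrong with target $\mu$. One $\gamma$ works for unboundedly many $\lambda$.
\end{proof}

In \cite[\S4]{HMP} two consequences of $\EEA$ are announced, both due to Poveda and Woodin. One of them is an ordering of the first cardinals in each class, and the corrected axiom suffices for it.

\begin{cor}\label{Order}
Assume $\wEEA$ or $\TC$, and assume Vop\v{e}nka's Principle. Then
\[
\min\mathfrak S<\min\mathfrak S^{(1)}<\min\mathfrak E^{(1)}<\min\mathfrak S^{(2)}<\min\mathfrak E^{(2)}<\cdots.
\]
\end{cor}

\begin{proof}
In $\ZFC$, every $C^{(n)}$-extendible cardinal is a limit of $C^{(n)}$-supercompact cardinals; see \cite[\S2.1]{Pov}. Supercompactness is $\Pi_2$, and $C^{(n)}$-extendibility is $\Pi_{n+2}$ \cite{Bag}. So it suffices to show the following for $n\geq0$: if $\kappa$ is $C^{(n+1)}$-supercompact and $\gamma$ is the least ordinal satisfying a $\Pi_{n+2}$ formula $\Phi$ without parameters, then $\gamma<\kappa$.

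Choose $\lambda\in C^{(n+2)}$ above $\gamma$ and $\kappa$. Let $j:V\to M$ be a $\lambda$-supercompactness embedding for $\kappa$ with $\mu=j(\kappa)\in C^{(n+1)}$. Since $V_\lambda\prec_{\Sigma_{n+1}}V_\mu\prec_{\Sigma_{n+1}}V$, the ordinal $\gamma$ is also the least one satisfying $\Phi$ in $V_\mu$. Let $\pi:V_\mu\to M\cap V_\mu$ be elementary. Then $\pi(\gamma)$ is definable in $M\cap V_\mu$ without parameters. As $V_\kappa\prec M\cap V_\mu$, we get $\gamma\leq\pi(\gamma)<\kappa$.
\end{proof}

\begin{remark}
The other announced consequence is that $C^{(n)}$-supercompact cardinals belong to $C^{(n+2)}$. Sufficiently large cardinals refute it outright. Suppose that $\gamma$ is $C^{(n)}$-extendible and that some supercompact cardinal is the target of a hugeness embedding with critical point $\gamma$. Let $\kappa$ be the least such target, and let $h:V\to N$ be an ultrapower witnessing this. The cardinal $\gamma$ is superstrong with arbitrarily large inaccessible targets $\mu\in C^{(n)}$, and $h$ fixes all large enough such $\mu$. So clause (2) of Theorem \ref{Char} holds, and $\kappa$ is $C^{(n)}$-supercompact. But the $\Sigma_3$ statement that $\gamma$ has a supercompact hugeness target fails in $V_\kappa$, so $\kappa\notin C^{(3)}$.
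\end{remark}

\section{A summary of what is known}\label{Sec5}

There are two opposite ways in which the embeddings with a limit cardinal as target can behave.

On one side is the identity crisis. In the model of \cite{HMP} the first supercompact cardinal is $C^{(n)}$-supercompact. In the model of \cite{Pov} every supercompact cardinal is $C^{(1)}$-supercompact. By the proof of Corollary \ref{Order}, both $\wEEA$ and $\TC$ fail in these models.

On the other side is the model of Theorem \ref{Main}. There, every embedding with an $\omega_1$-closed target model and a limit cardinal as target is superstrong up to a small extender. The $\omega_1$-closed inner models with the theory of $V$ over $H_{\omega_2}$ are all ultrapowers, and $C^{(n)}$-supercompactness is described by Theorem \ref{Char}. Proposition \ref{Sharp} shows that the small extender has to be allowed. These properties were to be expected in a canonical inner model with a supercompact cardinal, and Woodin conjectured $\EEA$ for such a model (see \cite{Pov}). Our results show that their consistency does not depend on the construction of one.

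\section{Open questions and concluding remarks}\label{Sec6}

In Lemma \ref{Embedding}, closure is used to see that $M$ computes traces correctly at points of small cofinality. In Proposition \ref{Collapse} it is used again, for a chain of length $\omega_1$. Countable closure does not suffice for either argument.

\begin{quest}
Can closure under $\omega_1$-sequences be weakened to closure under $\omega$-sequences in Theorem \ref{Main}?
\end{quest}

The proof of Lemma \ref{Embedding} needs $\sup i[\lambda]$ to have cofinality exactly $\lambda$ in the target of $i$. This uses supercompactness, and it is why one supercompact cardinal is collapsed in Theorem \ref{Main}.

\begin{quest}
Does Theorem \ref{Ultrapower} hold when $\delta$ is only strongly compact? Can $\wEEA$ be forced, for all critical points, while preserving every supercompact cardinal?
\end{quest}

Finally, in clause (1) of Theorem \ref{Main} the parameters from $H_{\omega_2}$ are used to identify the ground $W$.

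\begin{quest}
Is it consistent with a supercompact cardinal that every inner model which is closed under $\omega_1$-sequences and satisfies the same sentences as $V$ is an extender ultrapower of $V$?
\end{quest}

\end{document}
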